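\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newcommand{\p}{\partial}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\tW}{\mathsf{W}}
\newcommand{\tS}{\mathsf{S}}
\newcommand{\tH}{\mathsf{H}}
\newcommand{\tK}{\mathsf{K}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\title{\sc\Large A Classification of Reductions\\
of Multidimensional Dispersionless Master Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Einstein--Weyl equations and the equations for anti-self-dual conformal
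structures are the first two in a sequence of integrable master systems, one in
each dimension $d\geq3$. We classify their differential reductions, of any order,
whose solutions still depend on arbitrary functions of $d-1$ variables. Up to
constraints on functions of fewer variables, they are exactly the conditions that
the Lax pair preserve a foliation, rational in the spectral parameter, whose leaves
carry one of Cartan's four geometries: general, volume, symplectic or contact.
This leaves three types for $d=3$ and six for $d=4$. Every such reduction has a
complete hierarchy of nonlocal symmetries, obtained from a twisted Lax pair, and is
preserved by formal Riemann--Hilbert dressing.
\end{abstract}

\section*{Introduction}

Much of the theory of dispersionless integrable systems is organized around two
equations: the Einstein--Weyl (EW) equations in three dimensions and the equations
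for anti-self-dual (ASD) conformal structures in four. Calderbank and Kruglikov
\cite{ck} proved that a determined system in three or four variables, whose
characteristic variety is a smooth quadric, has a nondegenerate dispersionless Lax
pair precisely when its solutions carry an EW or ASD structure in a nontrivial way.
Dunajski, Ferapontov and Kruglikov \cite{dfk} showed that in suitable coordinates
these two equations become the Manakov--Santini system \cite{ms} and its
four-dimensional analogue \cite{bdm}. A system of this kind exists in every
dimension $d\geq3$, see \cite{b2}, and we call these the {\em master systems}.

The dispersionless KP, Pavlov and heavenly equations are obtained from the master
systems by imposing differential constraints. In each case the constraint says that
the twistor space carries some geometric structure, and this is why the equation
can be solved by twistor methods, cf.\ e.g.\ \cite{pen,tt,w}. Does every
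constraint have such a meaning? This is the dispersionless counterpart of the
reduction problem of soliton theory \cite{mik}. The closest earlier work is that of
Bogdanov \cite{b1,b2,b3}, who constructed infinite families of reductions, among
them the interpolating system of \cite{d08}. The classification results known to us,
e.g.\ \cite{bfkn,df,fkn}, fix the order and the shape of the equation in advance.

A second question is whether such an equation must belong to a hierarchy. Sergyeyev
\cite{s} obtains recursion operators, and hence hierarchies, by twisting a Lax pair
so that its solutions become symmetries; see also \cite{mse}. The twist is sought by
an Ansatz, and the Lax pair may not contain derivatives in the spectral parameter.
Hierarchies of symmetries are known for the master systems themselves
\cite{b4,bdm}, but they need not respect a given constraint.

We answer both questions for all reductions whose solutions depend on arbitrary
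functions of $d-1$ variables, as those of a determined system do. Nothing is assumed
about the order or the number of the constraints, or about their symmetries.

Theorem~\ref{t1} states that the Lax pair of such a reduction preserves a foliation
whose leaves carry the geometry of one of Cartan's four series
$\tW,\tS,\tH,\tK$ of infinite Lie pseudogroups \cite{car}, and that the number of
arbitrary functions is the one dictated by this geometry. Theorem~\ref{t2} gives the
twist of the Lax pair in each case and produces a complete hierarchy of nonlocal
symmetries. Theorem~\ref{t3} integrates them to formal dressing transformations and
proves the converse of Theorem~\ref{t1}. For the geometries carried by the solutions
of an integrable scalar second-order equation only two types remain when $d=3$, and
three when $d=4$.

Section~\ref{pr} introduces the master systems and the rank of a reduction. The
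classification is proved in Section~\ref{cl}, and symmetries and dressing are
treated in Section~\ref{sy}. Section~\ref{ex} works out the consequences in low
dimensions, and Section~\ref{co} lists what remains open.

\section{Preliminaries}\label{pr}

We work locally and over $\mathbb C$. Let $n\geq1$ and $d=n+2$. The independent
variables are $x^1,x^2,z^1,\dots,z^n$, the unknowns are $u^0,\dots,u^n$, and
$\lambda$ is the spectral parameter. We write $D_{x^i}$ and $D_j=D_{z^j}$ for total
derivatives, and put $D_0=\p_\lambda$ and $\Phi=\sum_{j=0}^n u^jD_j$. Derivatives of
vector fields are taken componentwise. The {\em master system} is $[X_1,X_2]=0$,
where
\begin{equation}\label{lax}
\begin{aligned}
X_1&=D_{x^1}-\lambda D_1+\Phi_{z^1},\\
X_2&=\begin{cases}
D_{x^2}-\lambda D_2+\Phi_{z^2},& n\geq2,\\
D_{x^2}-(\lambda^2+u^0)D_1+\lambda\Phi_{z^1}+\Phi_{x^1},& n=1.
\end{cases}
\end{aligned}
\end{equation}
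Write $X_i=D_{x^i}+\sum_{j=0}^nV_i^jD_j$ and $X_i^\circ=X_i-V_i^0D_0$. Put
$b_1=D_1$, and $b_2=D_2$ if $n\geq2$, $b_2=\lambda D_1+D_{x^1}$ if $n=1$. The
operator
\[
Q=X_1^\circ b_2-X_2^\circ b_1
\]
does not depend on $\lambda$, and the master system reads
\begin{equation}\label{master}
Q\Phi=u^0_{z^1}D_2-u^0_{z^2}D_1\quad(n\geq2),\qquad
Q\Phi=-(u^0_{z^1})^2D_0\quad(n=1).
\end{equation}
By Theorems 1 and 2 of \cite{dfk}, every EW structure ($n=1$) and every ASD
conformal structure ($n=2$) arises locally from a solution of (\ref{master}). The
conformal structure is given by the symbol of $Q$, and the twistor space is the
space of leaves of $\langle X_1,X_2\rangle$.

A variation $U$ of $\Phi$ changes $X_i$ by $h_i(U)=b_iU$, except that
$h_2(U)=b_2U-U^0D_1$ for $n=1$. The linearization of (\ref{master}) is thus
\begin{equation}\label{lin}
\ell U:=[X_1,h_2(U)]-[X_2,h_1(U)]=0,
\end{equation}
and $\ell-Q$ is a matrix operator of order one.

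Fix a differential field $\Bbbk\supset\mathbb C$ of meromorphic functions of the
independent variables. A {\em reduction} is a prime differential ideal of
$\Bbbk\{u^0,\dots,u^n\}$ containing (\ref{master}). Any set of polynomial
differential constraints on (\ref{master}) defines a finite union of reductions, by
the Ritt--Raudenbush theorem \cite{kol}. Let $K$ be the field of fractions of the
quotient ring, so that $\Phi$ is now the generic solution of the reduction. Let
$\cD$ be the ring of operators in total derivatives with coefficients in $K$, and let
$\delta\colon K\to\Omega$ be the K\"ahler differential over $\Bbbk$. The derivation
$\delta$ commutes with total derivatives, and the $\cD$-module $\Omega$ is generated
by the components of $U=\delta\Phi$. The relations $AU=0$, where $A$ is a row of
operators, form the linearization of the reduction. A solution of all these
relations in a differential covering is called a {\em nonlocal symmetry} (a shadow
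in the terminology of \cite{kv}).

Theorems~\ref{t1} and \ref{t2} use only these properties of $\delta$. They
therefore hold for analytic constraints as well, with $K$ the field of meromorphic
germs at a regular point of the diffiety and $\Omega$ the module of Cartan forms.

Let $\Omega_m$ be the $K$-span of the derivatives of $U$ of order at most $m$. Let
$G=\gr\Omega$, and let $\bu$ be the class of $U$ in $G$. Denote the symbols of
$D_{x^i},D_1,\dots,D_n$ by $q_{x^i},q_1,\dots,q_n$, and put $q_0=0$. The quadratic
form $Q(q)$ is irreducible, and by (\ref{lin}) $G$ is a module over the domain
$R=K[q]/(Q)$. Its rank $r$ is the {\em rank of the reduction}. The number of
algebraically independent derivatives of $\Phi$ of order at most $m$ is
\begin{equation}\label{count}
\dim_K\Omega_m=\frac{2r}{(d-1)!}\,m^{d-1}+O(m^{d-2}).
\end{equation}
In classical terms, the general solution depends on $2r$ functions of $d-1$
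variables. The master system has $G=R^{n+1}$, so every proper reduction has
$r\leq n$.

More generally, the rank of a finitely generated $\cD$-module $M$ is the length of
$\gr M$ at the prime ideal $(Q)$. It does not depend on the good filtration and is
additive in exact sequences, see e.g.\ \cite[Appendix D]{htt}.

We parametrize the characteristic quadric as follows. Put
$\mu=(q_{x^1}+\sum_j u^j_{z^1}q_j)/q_1$. Then
$R[q_1^{-1}]=K[\mu,q_1^{\pm1},q_2,\dots,q_n]$, and over this ring the symbols
$\chi_i$ of $X_i^\circ$ satisfy
\begin{equation}\label{chi}
\chi_i(\lambda,q)=(\mu-\lambda)\,b_i(\lambda,q),\qquad i=1,2.
\end{equation}
Let $L=K(\lambda)$ and $P=L(p_1,\dots,p_n)$. The substitution $\mu=\lambda$,
$q_j=p_j$ identifies the field of fractions of $R$ with $P$. We write $\bar A$ for
the image of the principal symbol of an operator $A$, and put $\beta_i=\bar b_i$.

Finally, let $\Theta=\bigoplus_{j=0}^nLD_j$ be the Lie algebra of vector fields in
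$(\lambda,z)$ that are rational in $\lambda$. The {\em polarization space} of the
reduction is
\[
\Pi=\{\eta\in\Theta\otimes_LP:\ \bar A\eta=0\ \text{whenever}\ AU=0\}.
\]
Its elements are the values on $\bu$ of the $R$-linear maps $G\to P$, so
$\dim_P\Pi=r$.

\section{Reductions and invariant structures}\label{cl}

A {\em tensor space} is a finite direct sum $E$ of tensor products of copies of
$\Theta$ and $\Theta^*$. Lie differentiation along $X_i$ defines commuting operators
$\nabla_i$ on $E$. On $\Theta$ we have
\[
\nabla_i\xi=[X_i,\xi]=X_i(\xi)-J_i\xi,\qquad (J_i)^j_k=D_kV_i^j .
\]
A tensor is {\em invariant} if both $\nabla_i$ annihilate it, and a subspace is
invariant if both preserve it. Invariant objects are those that descend to the
twistor space.

To handle volume forms we add a variable $z^{n+1}$ on which nothing depends, the
logarithm of the fibre coordinate on $\det\Theta$. Put
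$\tilde\Theta=\Theta\oplus LD_{n+1}$ and lift vector fields by the homomorphism
$\xi\mapsto\xi+(\dv\xi)D_{n+1}$. One checks that $\sum_jD_jV_i^j=b_i\dv\Phi$. Hence
the lifts of $X_i$ are again given by (\ref{lax}), with $\Phi$ replaced by its lift
$\tilde\Phi$.

A {\em structure} $\sigma$ consists of a foliation, that is, a subspace
$\sF\subset\Theta$ of dimension $k\geq1$ closed under the bracket, together with one
of the following data.
\begin{itemize}\itemsep=0pt
\item[$\tW_k$:] Nothing.
\item[$\tS_k$:] ($k\geq2$) A flat connection along $\sF$ on $\det\sF$, that is, a
volume form on the leaves up to a factor constant on each leaf.
\item[$\tH_k$:] ($k\geq4$ even) A line $L\omega$ of nondegenerate $2$-forms on $\sF$
with $d\omega=\alpha\wedge\omega$ and $d\alpha=0$ along the leaves, that is, a
symplectic form on the leaves up to such a factor.
\item[$\tK_k$:] ($k\geq3$ odd) A contact distribution $T\subset\sF$ on the leaves.
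\end{itemize}
In the last two cases let $\pi$ be the bivector, defined up to a factor, inverse to
$\omega$ or to the Levi form $\Lambda^2T\to\sF/T$. The bracket gives a flat
connection along $\sF$ on $\Theta/\sF$, the Bott connection. So a connection along
$\sF$ on $\det\sF$ amounts to one on $\det\Theta$, or to a lift
$\tilde\sF\subset\tilde\Theta$ of $\sF$.

We encode $\sigma$ by a single subspace $\Sigma_\sigma$, and attach to it a subspace
$\Pi_\sigma\subset\Theta\otimes P$ of dimension $r(\sigma)$. Here $p$ is the covector
$(0,p_1,\dots,p_n)$.
\[
\begin{array}{c|l|c|c}
\text{type}&\Sigma_\sigma&\Pi_\sigma&r(\sigma)\\ \hline
\tW_k&\sF&\sF&k\\
\tS_k&\tilde\sF&\sF\cap p^\perp&k-1\\
\tH_k&L\pi&\langle\pi(p)\rangle&1\\
\tK_k&\{(a,\xi)\in\Lambda^2T\oplus\Theta:\ \mathrm{Levi}(a)=\xi\bmod T\}
&\langle\pi(p)\rangle&1
\end{array}
\]
The structure is invariant if $\Sigma_\sigma$ is. Since $\nabla_1D_0=D_1$, the
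covector $p$ does not vanish on any nonzero invariant subspace of $\Theta$. The
dimensions in the table are therefore correct for invariant structures.

\begin{thm}\label{t1}
Every reduction of rank $r>0$ has an invariant structure $\sigma$ of type $\tW_k$,
$\tS_k$, $\tH_k$ or $\tK_k$, defined over $K(\lambda)$, such that $\Pi=\Pi_\sigma$.
In particular $r=r(\sigma)$. The type is uniquely determined by the reduction.
\end{thm}

The idea of the proof is that a wave travelling on the background $\Phi$ keeps its
polarization in $\Pi$. This stays true when the background is perturbed by a second
wave, and at resonance it forces the polarizations to generate a Lie algebra. The
first step is an algebraic version of the propagation of polarization \cite{den}. The
second is in the spirit of the resonance method of Zakharov and Schulman \cite{zs}.

Let $\hat P=P((p_0))$. Over $\hat P$ we take $p=(p_0,\dots,p_n)$, and over $P$ we
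always set $p_0=0$. For a matrix $A$ and $e\in E\otimes\hat P$ put
\[
A*e=Ae+\sum_{j,k}p_jA^j_k\,\frac{\p e}{\p p_k}.
\]
The Lie derivatives extend to the commuting operators $\nabla_i=X_i-J_i*$ on
$E\otimes\hat P$, where $X_i(p_j)=0$. The covector $p$ is invariant. For the scalar
function $p_0$, (\ref{lax}) gives
\begin{equation}\label{p0}
\nabla_1p_0=p_1,\qquad \nabla_2p_0\equiv\beta_2\pmod{p_0}.
\end{equation}
As $\beta_1=p_1$, the operator $\nabla=\beta_2\nabla_1-\beta_1\nabla_2$ is tangent to
$p_0=0$ and acts on $E\otimes P$. Put $J=\beta_2J_1-\beta_1J_2$.

\begin{prop}\label{p1}
The space $\Pi$ is stable under $\nabla$.
\end{prop}
\begin{proof}
By (\ref{lin}), $\ell=Q-J_1b_2+J_2b_1$ if $n\geq2$. For $n=1$ there are in addition
the scalar operator $V_1^0D_1$, a constant matrix times $X_1^\circ$, and terms of
order zero. Since $\bar\chi_1=0$, in all cases $\overline{\ell-Q}=-J-c$ with $c$ a
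scalar.

Let $AU=0$, with $A$ of order $m$. Then $A'=QA-A\ell=[Q,A]-A(\ell-Q)$ also annihilates
$U$ and has order at most $m+1$. As $\bar\chi_i=0$, the term $[Q,A]$ contributes
$\beta_2\overline{[X_1^\circ,A]}-\beta_1\overline{[X_2^\circ,A]}$ to the symbol of
that order. Replacing $X_i^\circ$ by $X_i$ changes these commutators by terms whose
symbols vanish at $p_0=0$. Modulo the symbols of $X_1$ and $X_2$, commutation with
$X_i$ acts on symbols as $\nabla_i$ acts on scalar functions. So $[Q,A]$ contributes
the result of applying $\nabla$ to each entry of $\bar A$. Adding
$\bar A(J+c)$ we obtain $\nabla\bar A+c\bar A$, where $\bar A$ is now treated as a
covector. The annihilator of $\Pi$ is thus stable under $\nabla$, and so is $\Pi$.
\end{proof}

\begin{prop}\label{p2}
If a subspace $\Sigma\subset E\otimes P$ is stable under $\nabla$, then
$(\eta\otimes p)*\Sigma\subset\Sigma$ for all $\eta\in\Pi$.
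\end{prop}
\begin{proof}
Say that $w\in\Omega$ has order at most $m$ if $D_1^lw\in\Omega_{m+l}$ for all large
$l$. By the Leibniz rule this defines a filtration by $K$-subspaces, and total
derivatives raise the order by at most one. The symbol $[w]=q_1^{-l}[D_1^lw]$ embeds
the associated graded module in $G_1=G[q_1^{-1}]$. Extend the filtration to
$P\otimes_K\Omega$, and extend $\delta$ to $P$ by $\delta\lambda=\delta p_j=0$.

Let $s$ be the coordinates of $\Sigma$ in an affine chart of the Grassmannian. Write
$A\cdot s$ for the infinitesimal action of a matrix $A$ in this chart, and
$A*s=A\cdot s+\sum p_jA^j_k\,\p s/\p p_k$. Then $A*\Sigma\subset\Sigma$ means
$A*s=0$, and the hypothesis reads $(\beta_2X_1-\beta_1X_2)s=J*s$. Applying $\delta$
gives
\begin{equation}\label{var}
\nabla(\delta s)=(\delta J)*s+C\,\delta s+\text{terms of order at most }1.
\end{equation}
Here $\nabla$ acts on each component of $\delta s$ as on a scalar function, and $C$
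is a matrix over $P$.

Put $\kappa=\beta_2b_1(\lambda,q)-\beta_1b_2(\lambda,q)$. Explicitly,
$\kappa=p_2q_1-p_1q_2$ for $n\geq2$ and $\kappa=(\lambda-\mu)p_1q_1$ for $n=1$. The
matrix $\delta J$ has order at most two, with symbol $\kappa\,\bu\otimes q$. By
(\ref{chi}), $\nabla$ multiplies symbols by $(\mu-\lambda)\kappa$. Both $\mu-\lambda$
and $\kappa$ act injectively on $P\otimes_KG_1$: up to a unit, each is a polynomial
in one of the indeterminates $\lambda,p_2$ with invertible leading coefficient.

If $\delta s$ has order at most $m$, where $m\geq2$, the terms of order $m+1$ in
(\ref{var}) give $(\mu-\lambda)\kappa[\delta s]=0$, so the order is at most $m-1$.
Hence $\delta s$ has order at most one. The terms of order two now give, after
cancelling $\kappa$,
\[
(\mu-\lambda)[\delta s]=(\bu\otimes q)*s\quad\text{in }P\otimes_KG_1.
\]
Each $\eta\in\Pi$ defines a $P$-linear map $P\otimes_KG_1\to P$ under which
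$\bu,\mu,q_j$ become $\eta,\lambda,p_j$. It turns the last equation into
$(\eta\otimes p)*s=0$.
\end{proof}

\begin{prop}\label{p3}
There is a unique invariant subspace $\hat\Pi\subset\Theta\otimes\hat P$ whose limit
at $p_0=0$ is $\Pi$. Let $T\subset\Theta$ and $\fk\subset T\otimes\Theta^*$ be the
smallest $L$-subspaces such that $\hat\Pi\subset T\otimes\hat P$ and
$\hat\Pi\otimes p\subset\fk\otimes\hat P$. Then $T$ and $\fk$ are invariant, and
$\fk*\Sigma\subset\Sigma$ for every invariant subspace $\Sigma\subset E\otimes\hat P$.
In particular, $\fk$ is a Lie algebra, and it annihilates every invariant element of
a quotient $E'/E''$ of invariant subspaces of $E$.
\end{prop}
\begin{proof}
Let $O=P[[p_0]]$. By (\ref{p0}), an equation $\nabla_1f=g(f)$, with $g$ polynomial
over $O$, has exactly one solution over $O$ with a prescribed value at $p_0=0$. In
Grassmann coordinates this gives a unique $\nabla_1$-stable extension of $\Pi$. Its
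failure to be $\nabla_2$-stable vanishes at $p_0=0$ by Proposition~\ref{p1}. This
failure satisfies a linear homogeneous equation of the same kind, because
$[\nabla_1,\nabla_2]=0$, so it is zero.

The spaces $T\otimes\hat P$ and $\fk\otimes\hat P$ are spanned by all
$p$-derivatives of elements of $\hat\Pi$ and $\hat\Pi\otimes p$. They are invariant,
since $[\nabla_i,\p/\p p_k]$ is a linear combination of the $\p/\p p_j$.

Let $\Sigma$ be invariant. Its limit at $p_0=0$ is stable under $\nabla$. The map
$(\eta,e)\mapsto(\eta\otimes p)*e\bmod\Sigma$ on $\hat\Pi\times\Sigma$ is bilinear,
invariant and regular at $p_0=0$. It vanishes there by Proposition~\ref{p2}. By the
same uniqueness,
\begin{equation}\label{act}
(\eta\otimes p)*\Sigma\subset\Sigma\quad\text{for all }\eta\in\hat\Pi.
\end{equation}

We now apply (\ref{act}) to jets. Put $\p e=\sum_kD_k\otimes\p e/\p p_k$ and
$j^me=(e,\p e,\dots,\p^me)$. The map $j^m$ commutes with $A*$ for every matrix $A$
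over $L$, and hence with $\nabla_i$. So the span $\Sigma_m$ of $j^m\Sigma$ is
invariant. Write $\eta\otimes p=\sum_ag_aA_a$, where the $A_a$ are matrices over $L$
and the $g_a\in\hat P$ are linearly independent over $L$. Such matrices $A_a$ span
$\fk$. For $e\in\Sigma$ and $\alpha\in\Sigma^\perp$ put
$f_a=\langle\alpha,A_a*e\rangle$. By (\ref{act}) we have
$\sum_ag_a\,j^m(A_a*e)\in\Sigma_m$ for all $m$, and therefore
\[
\sum_ag_a\,\p_p^\gamma f_a=0\quad\text{for all multi-indices }\gamma.
\]
Regard these as linear equations for the vector $(g_a)$. Their solution space is
stable under all $\p/\p p_k$, so it is spanned by vectors over $L$. It contains a
vector whose entries are linearly independent over $L$, so it is the whole space.
Hence $f_a=0$, that is, $A_a*\Sigma\subset\Sigma$.

Taking $\Sigma=\fk\otimes\hat P$ gives $[\fk,\fk]\subset\fk$. For an invariant
$t\in E'/E''$, take the span of $\{(e,c)\in E'\oplus L: e\bmod E''=ct\}$.
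\end{proof}

We shall use a classical theorem of Cartan \cite{car}, proved algebraically in
\cite{gqs}: {\em over an algebraically closed field of characteristic zero, an
irreducible Lie subalgebra of $\mathfrak{gl}(T)$ containing an element of rank one is
$\mathfrak{gl}(T)$, $\mathfrak{sl}(T)$, $\mathfrak{sp}(T)$ or $\mathfrak{csp}(T)$.}

\begin{proof}[Proof of Theorem~\ref{t1}]
{\em Step 1: the algebra $\fk$.} Let $\fs$ be the restriction of $\fk$ to $T$. If
$v\neq0$ is a vector over the algebraic closure of $L$, then
$\langle p,v\rangle\neq0$ and
\begin{equation}\label{pv}
(\eta\otimes p)v=\langle p,v\rangle\eta .
\end{equation}
So every nonzero $\fk$-stable subspace contains $T$, and $\fs$ is absolutely
irreducible. Over $\hat P$ it contains the rank one elements $\eta\otimes p|_T$, and
it is the smallest $L$-subspace that does. For $\dim T\geq4$ the rank one elements of
$\mathfrak{csp}(T)$ lie in $\mathfrak{sp}(T)$. Hence $\fs$ is $\mathfrak{gl}(T)$,
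$\mathfrak{sl}(T)$ or $\mathfrak{sp}(T,\omega)$. In the last case the line of
$\omega$ is determined by $\fs$, so it is defined over $L$ and invariant.

The kernel of $\fk\to\fs$ is an $\fs$-submodule of $T\otimes T^\perp$, so it equals
$T\otimes Y^\perp$ for some $Y\supset T$. The algebra $\fk$ acts on $Y$ through
$\fs$, and trivially on $Y/T$. This extension of modules splits, by Weyl's theorem
or, for $\mathfrak{gl}(T)$, by the action of the centre. By (\ref{pv}) no nonzero
vector is annihilated by $\fk$, so $Y=T$. Thus
\[
\fk=\{A\in T\otimes\Theta^*:\ A|_T\in\fs\}.
\]

{\em Step 2: the space $\hat\Pi$.} If $A\in\fk\otimes\hat P$ and $pA=0$, then
$A*=A$, so $A$ preserves $\hat\Pi$. Apply this to $A=v\otimes\alpha$ with
$v\in T\cap p^\perp$ and $\langle\alpha,v\rangle=0$. For $\fs=\mathfrak{gl}(T)$ or
$\mathfrak{sl}(T)$ we get $\hat\Pi\supset T\cap p^\perp$. Moreover,
$\hat\Pi\subset p^\perp$ if and only if $\fk$ is traceless. Finally,
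$\eta\otimes p|_T\in\mathfrak{sp}(T,\omega)$ forces $\eta$ to be a multiple of
$\pi(p)$, where $\pi=\omega^{-1}$. Hence
\begin{equation}\label{three}
\hat\Pi=T,\quad T\cap p^\perp,\quad\langle\pi(p)\rangle
\qquad\text{for}\qquad
\fs=\mathfrak{gl}(T),\quad\mathfrak{sl}(T),\quad\mathfrak{sp}(T,\omega),
\end{equation}
respectively. The same formulas give $\Pi$ at $p_0=0$.

{\em Step 3: types $\tW$, $\tK$ and $\tH$.} The Levi form
$\Lambda^2T\to\Theta/T$ is invariant, so $\fk$ annihilates it, while $\fk$ acts
trivially on $\Theta/T$. The Levi form therefore vanishes unless
$\fs=\mathfrak{sp}(T,\omega)$, a case which includes $\mathfrak{sl}_2$. For
$\fs=\mathfrak{gl}(T)$ we obtain type $\tW$ with $\sF=T$.

If the Levi form is nonzero, it equals $\omega\otimes e$ for some $e\in\Theta/T$. Put
$\sF=T+[T,T]$, so that $\dim\sF/T=1$. The bracket $T\otimes\sF/T\to\Theta/\sF$ is
invariant, and it vanishes because $\fs$ annihilates no nonzero element of $T^*$. So
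$\sF$ is a foliation, and we obtain type $\tK$.

Suppose that the Levi form vanishes, $\fs=\mathfrak{sp}(T,\omega)$ and $\dim T\geq4$.
The map $\omega\mapsto d\omega\bmod T^*\wedge\omega$ is $L$-linear and invariant. It
vanishes, since $\Lambda^3T^*$ has no trivial $\fs$-summand. Thus
$d\omega=\alpha\wedge\omega$ for a unique $\alpha$. The form $d\alpha$ does not
change when $\omega$ is rescaled, so it is invariant, and hence a multiple of
$\omega$. From $d\alpha\wedge\omega=0$ we get $d\alpha=0$. This is type $\tH$.

{\em Step 4: type $\tS$.} It remains to treat $\fs=\mathfrak{sl}(T)$ with $T$ a
foliation. Put $\tilde U=\delta\tilde\Phi=(U,\dv U)$, and filter $\Omega$ by the
spans $\tilde\Omega_m$ of the derivatives of $\tilde U$. The lifted Lax pair has the
form (\ref{lax}), so Propositions~\ref{p1}--\ref{p3} hold for $\tilde U$ with the
same proofs, the tensor spaces being built from $\tilde\Theta$ and its quotient
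$\Theta$. They give a polarization space $\tilde\Pi\subset\tilde\Theta\otimes P$ and
a Lie algebra $\tilde\fk\subset\tilde\Theta\otimes\Theta^*$.

We have $\Omega_m\subset\tilde\Omega_m\subset\Omega_{m+1}$. The kernel and the
cokernel of the map between the two graded modules are both isomorphic to
$\bigoplus\tilde\Omega_m/\Omega_m$. This is the submodule of $G$ generated by
$\sum q_j\bu^j$, and it is torsion because $\Pi\subset p^\perp$. So $\tilde\Pi$
projects isomorphically onto $\Pi$. The same holds for their extensions to $\hat P$,
and $\tilde\fk$ projects onto $\fk$.

An element $D_{n+1}\otimes\alpha$ of the kernel of $\tilde\fk\to\fk$ preserves the
extension of $\tilde\Pi$, which does not contain $D_{n+1}$. Hence $\alpha|_T=0$. It
follows that $\fk$ acts on $T'=T\oplus LD_{n+1}$. The ideal $T\otimes T^\perp$ acts
through an invariant $\mathfrak{sl}(T)$-equivariant map
\[
\epsilon\colon T\otimes T^\perp\to\Hom(T,LD_{n+1})=T^*.
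\]

If $\epsilon=0$, then $T'$ is an $\mathfrak{sl}(T)$-module, and $\fk T'$ is an
invariant lift of $T$. If $\epsilon\neq0$, then $\dim T=2$ and $\epsilon$ is an
invariant isomorphism of $\Lambda^2T$ onto a line $I\subset\Theta/T$. The Bott
connection preserves $I$, since the obstruction is an invariant map
$T\otimes I\to(\Theta/T)/I$ and so vanishes as in Step~3. In both cases we obtain an
invariant connection along $T$ on $\det T$.

Its curvature is an invariant element of $\Lambda^2T^*$, so it vanishes if
$\dim T\geq3$. If $\dim T=2$ and the curvature is nonzero, it is itself an invariant
area form on the leaves, and we use the flat connection that this form defines. We
obtain type $\tS$.

Lastly, let $\sigma$ be any invariant structure with $\Pi_\sigma=\Pi$. By uniqueness
of the extension, $\hat\Pi$ is given by the formula for $\Pi_\sigma$. It determines
$T$ and $\fs$, and together with the Levi form of $T$ these determine the type.
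\end{proof}

\section{Symmetries and dressing from Lax pairs}\label{sy}

Let $\Phi$ be a solution of (\ref{master}) in a differential field $K$, and let
$\sigma$ be an invariant structure over $K(\lambda)$. Vector fields that are tangent
to $\sF$ and preserve $\sigma$ are produced by a natural operator
$\sG\colon B\to\Theta$:
\begin{itemize}\itemsep=0pt
\item[$\tW$:] $B=\sF$, and $\sG$ is the inclusion.
\item[$\tS$:] $B=\Lambda^2\sF$, and $\iota_{\sG\psi}\nu=d(\iota_\psi\nu)$, where $\nu$
is the volume form on the leaves.
\item[$\tH$:] $B=L\pi$, and $\sG$ is given by the same formula with the symplectic
volume form, so that $\sG\psi$ is Hamiltonian.
\item[$\tK$:] $B=\sF/T$, and $\sG\psi$ is the contact field with generating function
$\psi$.
\end{itemize}
In each case $\sG$ has coefficients in $L$, has order at most one and commutes with
the $\nabla_i$. The image of its principal symbol at $p$ is $\Pi_\sigma$.

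The twisted Lax pair is $\nabla_i\psi=0$ on $B$. As $X_i$ may contain $\p_\lambda$, we
expand $\psi$ about a moving point. Introduce a nonlocal variable $\rho$, put
$\zeta=\lambda-\rho$, fix $N\geq1$, and impose
\begin{equation}\label{cov}
X_i(\zeta)\big|_{\zeta=0}=0,\qquad \nabla_i\psi=0,\qquad
\psi=\sum_{l\geq0}\psi_l\,\zeta^{l-N}.
\end{equation}
These equations give the $x$-derivatives of $\rho$ and of the $\psi_l$. Those of
$\psi_l$ have the form
\begin{equation}\label{tri}
D_{x^i}\psi_l=-\sum_{j\geq1}V_i^j\big|_{\lambda=\rho}D_j\psi_l+C_{il}\psi_l
+\text{terms linear in the }D^\gamma\psi_{l'},\ l'<l,
\end{equation}
where $C_{il}$ are matrices and $D^\gamma$ denotes derivatives in $z$. The system is
compatible because $[X_1,X_2]=0$. It defines a differential field $\cK$, freely
generated over $K$ by the $D^\gamma\rho$ and $D^\gamma\psi_l$. Put
\begin{equation}\label{sym}
U_\psi=\res_{\lambda=\rho}\sG\psi .
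\end{equation}

Split $\xi=\sG\psi$ as $\xi_++\xi_-$, where $\xi_-$ is the principal part at
$\zeta=0$. Then $\xi_-=U_\psi\lambda^{-1}+O(\lambda^{-2})$ at infinity. Since
$[\xi_-,X_i]=-[\xi_+,X_i]$, this commutator is polynomial in $\lambda$. Expanding at
infinity, and using $X_2-\lambda X_1$ when $n=1$, we find
\begin{equation}\label{dress}
[\xi_-,X_i]=h_i(U_\psi).
\end{equation}
The Jacobi identity now gives $\ell U_\psi=0$.

Let $s$ be the Grassmann coordinates of $\Sigma_\sigma$, so that invariance reads
$X_is=J_i\cdot s$. Put $s_\psi=\cL_{\xi_-}s$. This is rational in $\lambda$, and it
has no pole at $\rho$ because it equals $-\cL_{\xi_+}s$. So its entries lie in
$L\otimes_K\cK$. By (\ref{dress}), the pair $(U_\psi,s_\psi)$ satisfies the
linearization of $X_is=J_i\cdot s$.

We also note the following consequence of (\ref{tri}) for $N=1$:
\begin{equation}\label{low}
AU_\psi=0\quad\text{implies}\quad\bar A\,\Pi_\sigma=0 .
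\end{equation}
Indeed, $AU_\psi$ is then an operator in $D_1,\dots,D_n$ applied to $\psi_0$. Its
symbol of top order is the product of $\bar A$ and the symbol of $\sG$, taken at
$\lambda=\rho$, and $\rho$ is transcendental over $K$.

It is not yet clear that $U_\psi$ respects the constraints of a reduction, since these
were arbitrary. This will follow from a count of ranks.

\begin{prop}\label{p4}
Let $M$ be a $\cD$-module. Suppose that $U'$ has entries in $M$, that $s'$ has entries
in $L\otimes_KM$, and that $(U',s')$ satisfies the linearizations of (\ref{master})
and of $X_1s=J_1\cdot s$. Then the submodule $M'$ generated by $U'$ and the
coefficients of $s'$ has rank at most $r(\sigma)$.
\end{prop}
\begin{proof}
For type $\tS$ append the component $\dv U'$ to $U'$. Filter $M'$ by giving order zero
to $U'$ and order one to the coefficients of $s'$, and let $\bu'$ be the class of
$U'$. The terms of order two in the linearized equation give
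\[
(\mu-\lambda)[s']=(\bu'\otimes q)\cdot s\quad\text{in }
L\otimes_K(\gr M')[q_1^{-1}].
\]
Multiplication by $\mu-\lambda$ remains injective modulo the submodule generated by
$\bu'$. So $(\gr M')[q_1^{-1}]$ is generated by $\bu'$, and hence is annihilated by
$Q$. The rank is thus the dimension of the space of values $\eta$ of $\bu'$ under
homomorphisms to $P$. Each such $\eta$ satisfies $(\eta\otimes p)\cdot s=0$, that is,
$\eta\otimes p$ preserves $\Sigma_\sigma$.

For type $\tW$ this gives $\eta\in\sF$. For type $\tS$ it gives $\eta\in\tilde\sF$,
and $\langle p,\eta\rangle=0$ because $\dv U'$ has order zero. For type $\tH$ the
bivector $\eta\wedge\pi(p)$ must be a multiple of $\pi$, hence zero. For type $\tK$ we
get $\eta\in T$ and $\eta\otimes p|_T\in\mathfrak{sp}(T)$. In every case $\eta$ lies in
a space of dimension $r(\sigma)$.
\end{proof}

\begin{thm}\label{t2}
Let $\sigma$ be the structure given by Theorem~\ref{t1} for a reduction of rank $r>0$.
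Then (\ref{sym}) is a nonlocal symmetry of the reduction for every $N\geq1$. These
symmetries are complete in the following sense: already for $N=1$, the $K$-span of the
derivatives of $U_\psi$ of order at most $m$ has dimension
$\dim_K\Omega_m-O(m^{d-2})$.
\end{thm}
\begin{proof}
Apply Proposition~\ref{p4} to $M=\Omega\oplus\cK$, $U'=(U,U_\psi)$ and
$s'=(\delta s,s_\psi)$. The module $M'$ has rank at most $r$. It projects onto
$\Omega$, which has rank $r$, so the kernel has rank zero. For each element $(0,w)$ of
the kernel there is therefore an $A\in\cD$ with $Aw=0$ and $\bar A\neq0$.

Suppose that $w\neq0$. Then $w=\sum_{l\leq l_0}A_l\psi_l$, where the $A_l$ are
operators in $D_1,\dots,D_n$ with coefficients free of $\psi$, and $A_{l_0}\neq0$. By
(\ref{tri}), the operator acting on $\psi_{l_0}$ in $Aw$ has as its symbol the
product of $\bar A|_{\lambda=\rho}$ and the symbol of $A_{l_0}$. This is nonzero, a
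contradiction.

So $M'$ is the graph of a $\cD$-linear map $\Omega\to\cK$ taking $(U,\delta s)$ to
$(U_\psi,s_\psi)$. This proves that $U_\psi$ is a symmetry. For $N=1$ the image has
rank $r$ by (\ref{low}), and the dimension count (\ref{count}) applies to it as well.
\end{proof}

We now pass to finite transformations, using a formal version of the nonlinear
Riemann--Hilbert problem of \cite{bdm,pen,tt}. The vector fields over $\cK((\zeta))$
form the direct sum of two subalgebras: $\Theta_+$, the regular fields, and
$\Theta_-$, the principal parts. With $\xi=\sG\psi$ and $\tau$ a formal parameter,
there is thus a unique factorization
\[
e^{\tau\xi}=g_+^{-1}g_-,\qquad g_\pm\in\exp(\tau\Theta_\pm[[\tau]]).
\]
It satisfies $(\p_\tau g_-)g_-^{-1}=\xi^\tau_-$, where $\xi^\tau=g_+\xi$. Since $\xi$
preserves $X_i$ and $\sigma$, we may put
\[
X_i^\tau=g_-X_i=g_+X_i,\qquad\sigma^\tau=g_-\sigma=g_+\sigma,\qquad
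\Phi^\tau=\Phi+\int_0^\tau\res\xi^\tau\,d\tau .
\]
The $X_i^\tau$ commute and are polynomial in $\lambda$ at each order in $\tau$. We have
$\p_\tau X_i^\tau=[\xi_-^\tau,X_i^\tau]$, so the computation (\ref{dress}) and
induction on the order in $\tau$ show that $X_i^\tau$ is the pair (\ref{lax}) for
$\Phi^\tau$. Thus $\Phi^\tau$ solves the master system.

Regard $\Sigma_\sigma$ as a morphism from the projective $\lambda$-line to a
Grassmannian. Let $c$ be its coordinates in an affine chart of the variety of such
morphisms of the same degree. Modulo any power of $\tau$, $g_-\sigma$ is a morphism
away from $\lambda=\rho$, infinity included, and $g_+\sigma$ is regular at $\rho$. So
$\sigma^\tau$ is a point $c^\tau$ of the same chart over $\cK[[\tau]]$. Being equal to
$g_+\sigma$, it is an invariant structure for $\Phi^\tau$ of the same type as $\sigma$.

The conditions that $\Phi$ solve (\ref{master}) and that $c$ represent an invariant
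structure of a given type are algebraic differential equations and inequations for
$(\Phi,c)$. By eliminating $c$ from an irreducible component of this system we obtain a
reduction, which we call a {\em model reduction} of that type.

\begin{thm}\label{t3}
{\rm i)} Let $\Phi$ be the generic solution of a reduction of positive rank, and let
$\sigma$ be given by Theorem~\ref{t1}. Then $\Phi^\tau$ satisfies all equations of the
reduction.

{\rm ii)} A model reduction built from structures $\sigma$ of a given type has rank
$r(\sigma)$, and has that type in the sense of Theorem~\ref{t1}.

{\rm iii)} The reductions of positive rank are exactly the model reductions and those
obtained from them by further constraints that do not lower the rank.
\end{thm}
\begin{proof}
i) Let $\mathfrak p$ be the ideal of all differential polynomials over $\Bbbk$ that
vanish at $(\Phi,c)$. Suppose that $(\Phi^\tau,c^\tau)$ satisfies $\mathfrak p$ modulo
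$\tau^m$, as it does for $m=1$. It then defines a differential homomorphism
$\varphi\colon K\to\cK[\tau]/(\tau^m)$. Modulo $\tau^m$, $g_+\zeta$ is a unit times
$\lambda-\rho^\tau$ for some $\rho^\tau$, and $(\rho^\tau,g_+\psi)$ solves (\ref{cov})
for $(\Phi^\tau,\sigma^\tau)$. So $\varphi$ extends to $\cK$, and it takes $\xi$ to
$\xi^\tau$.

The proof of Theorem~\ref{t2} gives a derivation $\p_\psi\colon K\to\cK$ that commutes
with total derivatives and takes $(\Phi,s)$ to $(U_\psi,s_\psi)$. Hence
$\p_\tau(\Phi^\tau,c^\tau)\equiv\varphi\,\p_\psi(\Phi,c)$ modulo $\tau^m$. For
$f\in\mathfrak p$ we get $\p_\tau f[\Phi^\tau,c^\tau]\equiv\varphi\,\p_\psi
f[\Phi,c]=0$. So $\mathfrak p$ is satisfied modulo $\tau^{m+1}$, and i) follows by
induction.

ii) Let $(\Phi,c)$ be the generic point of a component, with prime ideal
$\mathfrak p$. The pair $(\Phi^\tau,c^\tau)$ solves the same system over
$\cK((\tau))$. Setting $\tau=0$ shows that its prime ideal is contained in
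$\mathfrak p$. The ideal of a component is minimal, so the two ideals coincide.
Differentiating at $\tau=0$, we see that $U_\psi$ is a symmetry of the model reduction,
and (\ref{low}) gives $\Pi\supset\Pi_\sigma$. Proposition~\ref{p4}, applied to
$(\delta\Phi,\delta s)$, gives $r\leq r(\sigma)$. Hence $\Pi=\Pi_\sigma$.

iii) By Theorem~\ref{t1}, the generic solution of a reduction of rank $r>0$ solves a
model reduction with $r(\sigma)=r$. By ii) the latter has rank $r$. The converse is
immediate from ii).
\end{proof}

\section{Examples}\label{ex}

\subsection*{Example 1}
For $\Phi=0$ the Lax pair has the first integrals $\lambda$, $z^1+\lambda x^1$,
$z^2+\lambda x^2$, $z^3,\dots,z^n$ if $n\geq2$, and $\lambda$,
$z^1+\lambda x^1+\lambda^2x^2$ if $n=1$. The standard structure of any type, written in
these coordinates, is invariant and rational in $\lambda$. By Theorem~\ref{t3},
{\em each of the types $\tW_k,\tS_k,\tH_k,\tK_k$ with $k\leq d-1$ occurs in dimension
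$d$}. For instance, for $n\geq3$ the constraint $u^0=u^1=u^2=0$ gives the
multidimensional Manakov--Santini system of \cite[Example~5]{s}, which has type
$\tW_{n-2}$.

\subsection*{Example 2}
Let $d=3$, and write $y,t,z$ for $x^1,x^2,z^1$. Type $\tW_2$ is the class of all EW
structures. Every other reduction of positive rank has type $\tW_1$ or $\tS_2$.

The constraint $u^0=0$ has type $\tW_1$, with $\sF=LD_1$. It gives the Pavlov equation
$u_{yy}-u_{zt}+u_zu_{zy}-u_yu_{zz}=0$ for $u=u^1$. The twisted pair is equivalent to
\[
\psi_y=(\lambda-u_z)\psi_z+u_{zz}\psi,\qquad
\psi_t=\lambda\psi_y-u_y\psi_z+u_{yz}\psi .
\]
Up to the sign of $t$, this is the pair from which the recursion operator is read off
in \cite[Example~1]{s}.

The constraint $u^1_z=a\,u^0$, with $a\neq0$ constant, gives the interpolating system
\cite{d08}. It has type $\tS_2$, with area form $e^{-a\lambda}d\lambda\wedge dz$. For
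any reduction of type $\tS_2$ the area form is $\nu=f\,d\lambda\wedge dz$ with
$\p_\lambda\log f$ rational. So $f=e^{g(\lambda)}\prod_j(\lambda-a_j)^{e_j}$ with $g$
rational. On a solution we have $\cL_{X_i}\nu=c_i(x)\nu$, where $c_1dx^1+c_2dx^2$ is
closed, so $\nu$ can be rescaled to be invariant. In the variables $\int f\,d\lambda$
and $z$ the Lax pair is then Hamiltonian. Thus {\em every proper reduction of the EW
equations of positive rank has an invariant foliation by curves or a Hamiltonian Lax
pair.}

\subsection*{Example 3}
For ASD conformal structures there are exactly six types. The table gives the number of
arbitrary functions of three variables and a known representative of each type, cf.\
\cite{dfk}.
\begin{center}
\begin{tabular}{c|c|l}
type&functions&representative\\ \hline
$\tW_3$&6&all ASD conformal structures\\
$\tS_3$&4&null-K\"ahler structures, $\dv\Phi=0$\\
$\tW_2$&4&hyper-Hermitian structures, $u^0=0$\\
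$\tS_2$&2&second heavenly equation, $u^0=\dv\Phi=0$\\
$\tK_3$&2&ASD Einstein metrics of nonzero scalar curvature \cite{w}\\
$\tW_1$&2&$u^0=u^2=0$
\end{tabular}
\end{center}

\subsection*{Example 4}
Consider a polynomial second-order equation for one function $v$ of $d=3$ or $4$
variables, with nondegenerate symbol. If it is integrable by a nondegenerate
dispersionless Lax pair, then by \cite{ck,dfk} its symbol on each solution is locally
equivalent to the symbol of $Q$ for some $\Phi$. We claim that {\em the Zariski closure
of the set of these $\Phi$ is a finite union of reductions of rank at most one.} Those
of positive rank then have type $\tW_1$ or $\tS_2$, or, for $d=4$, type $\tK_3$.

To see this, treat $v$ and the change of coordinates as additional unknowns, and take a
component of the resulting system. The variation of $v$ in its own coordinates generates
a $\cD$-module of rank at most one. Modulo this module the symbol of $Q$ satisfies
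$\delta Q=\cL_\xi Q+aQ$, where $\xi$ is the variation of the coordinates. Give order
zero to $\xi,U^1,\dots,U^n$ and order one to $a$ and $U^0$. Let $\eta$ and $\xi'$ be the
values of $U$ and $\xi$ under a homomorphism from the graded quotient module to $P$. On
the quadric $Q(q)=0$ we obtain
\[
\kappa\sum_{j\geq1}q_j\eta^j-(\mu-\lambda)\kappa\,\langle q,\xi'\rangle=
\begin{cases}\eta^0q_1^2,&n=1,\\0,&n=2.\end{cases}
\]
Comparing powers of $\mu-\lambda$ gives $\xi'=0$ and $\eta^j=0$ for $j\geq1$, and also
$\eta^0=0$ if $n=1$. For $n=2$ the linearization of $Qu^1=-u^0_{z^2}$ gives $\eta^0=0$.
The value of $a$ then vanishes too. So the quotient module has rank zero, and the claim
follows from additivity of the rank.

\subsection*{Example 5}
The hypothesis $r>0$ cannot be dropped. For $n\geq2$, the field $\Phi=fD_2$ solves
(\ref{master}) for an arbitrary function $f(x^1,z^1,z^3,\dots,z^n)$. Hence every
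irreducible polynomial equation for one function of $d-2$ variables, integrable or not,
is a reduction of rank zero.

\section{Concluding remarks}\label{co}

We have shown that an arbitrary differential constraint on a master system either
lowers the functional dimension or reduces the Lax pair to one of Cartan's four series.
In the second case the series prescribes how to twist the Lax pair in order to obtain
symmetries, and derivatives in the spectral parameter are no obstacle.

Three things are not settled here. Model reductions of a given type are further
distinguished by the degree and the singularities of $\sigma$ in $\lambda$; we have not
enumerated them, nor the constraints of lower functional dimension allowed in
Theorem~\ref{t3}. The dressing is constructed as a formal series, and we have not studied
its convergence. Finally, our results concern the Lax pairs (\ref{lax}). It would be
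natural to extend them to Lax pairs with matrix terms, and to those whose characteristic
variety is not a quadric.

\end{document}
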